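\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{knownlemma}[known]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}

\title[Weighted and Endpoint Bounds for Rough Singular Integrals]{Weighted and Endpoint Inequalities for Maximal Multilinear Rough Singular Integrals}
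\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20, 42B25}
\keywords{Multilinear rough singular integrals, maximal truncations, variation, multiple weights, weak type endpoint, sparse bounds}

\begin{abstract}
Let $\Omega\in L^q(\Sp^{mn-1})$, $1<q\le\infty$, have mean zero. We determine exactly which multiple weight classes $A_{\vec p,\vec r}$ are admissible for the maximal truncation of the associated $m$-linear singular integral, throughout the open range of unweighted boundedness. Park's class $A_{\vec p/q'}$ is one extreme case. We also prove, in every dimension and with weights, the endpoint estimate $L^1\times L^{p_2}\times\cdots\times L^{p_m}\to L^{p,\infty}$ for $p_2,\dots,p_m>q'$. This answers a question of Honz\'ik, previously settled only on the line. Both results hold for the $\rho$-variation, $\rho>2$, and follow from a sparse bound in which one function may be measured in $L^1$.
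\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the weights and the endpoint exponents for which maximal multilinear rough singular integrals are bounded. Fix $m\ge2$ and $n\ge1$. Given $\Omega\in L^1(\Sp^{mn-1})$ with
\begin{equation}\label{mean}
\int_{\Sp^{mn-1}}\Omega\,d\sigma=0,
\end{equation}
put $K(\vec y)=\Omega(\vec y/|\vec y|)|\vec y|^{-mn}$. For $\ff=(f_1,\dots,f_m)$ with $f_j\in L_c^\infty(\R^n)$, and for a set $I$ of radii bounded away from zero, write
$$\LL_I(\ff)(x):=\int_{|\vec y|\in I}K(\vec y)\prod_{j=1}^mf_j(x-y_j)\,d\vec y.$$
The principal value operator $\LL_\Omega$ is the limit of $\LL_{(\epsilon,\infty)}$ as $\epsilon\to0$. The maximal truncation and the $\rho$-variation are
$$\LL_\Omega^*(\ff):=\sup_{\epsilon>0}|\LL_{(\epsilon,\infty)}(\ff)|,\qquad \VV_\Omega^\rho(\ff):=\sup_{0<\epsilon_0<\dots<\epsilon_N}\Big(\sum_{\nu=1}^N|\LL_{(\epsilon_{\nu-1},\epsilon_\nu]}(\ff)|^\rho\Big)^{1/\rho}.$$
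Since the inputs have compact support, $\LL_\Omega^*\le\VV_\Omega^\rho$.

For $m=1$ the $L^p$ theory goes back to Calder\'on and Zygmund \cite{CZ}, and the weak type $(1,1)$ theory to Christ and Rubio de Francia \cite{CR} and Seeger \cite{Se}, among others. The weak type bound was extended to maximal truncations by Lai \cite{Lai} and to the variation by Bhojak and Shrivastava \cite{BS}. Sparse bounds were obtained in \cite{CCDO,DHL,Wu}.

In the multilinear case, the work of Grafakos, He, and Honz\'ik \cite{GHH} and of the same authors with Park \cite{GHHP} led to the following result. Throughout, $1/p=\sum_{j=1}^m1/p_j$ and $\|\Omega\|_q=\|\Omega\|_{L^q(\Sp^{mn-1})}$.

\begin{known}[\cite{DS,P1}]\label{thmA}
Let $1<q\le\infty$ and $1<p_1,\dots,p_m<\infty$ satisfy
\begin{equation}\label{prange}
\sum_{j\in J}\frac1{p_j}<\frac{|J|}{q'}+\frac1q\qquad\text{for all nonempty }J\subset\{1,\dots,m\}.
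\end{equation}
If $\Omega\in L^q$ has mean zero, then $\LL_\Omega$ and $\LL^*_\Omega$ map $L^{p_1}\times\cdots\times L^{p_m}$ to $L^p$.
\end{known}

We use the weight classes of Li, Martell, and Ombrosi \cite{LMO}; see also Nieraeth \cite{Ni}. Write $\av f_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$, with the usual meaning for $r=\infty$. Let $\vec r=(r_0,\dots,r_m)\in[1,\infty)^{m+1}$, where the index $0$ refers to the dual function. Set $1/p_0:=1-1/p$, which may be negative, and suppose that
\begin{equation}\label{alpha}
\alpha_j:=\frac1{r_j}-\frac1{p_j}\ge0,\qquad j=0,\dots,m.
\end{equation}
For weights $\vec w=(w_1,\dots,w_m)$ put $v_{\vec w}=\prod_{j=1}^m w_j^{p/p_j}$, $\omega_0=v_{\vec w}^{1/p}$, and $\omega_j=w_j^{-1/p_j}$ for $j\ge1$. Thus $\prod_{j=0}^m\omega_j=1$. Then $\vec w\in A_{\vec p,\vec r}$ means that
$$[\vec w]:=\sup_Q\prod_{j=0}^m\av{\omega_j}_{1/\alpha_j,Q}<\infty.$$
For $\vec r=(1,\dots,1)$ this is the class $A_{\vec p}$ of \cite{LOPTT}, and for $\vec r=(1,q',\dots,q')$ it is $A_{\vec p/q'}$.

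\begin{known}[Park \cite{P2,P3}]\label{thmB}
Let $1<q\le\infty$, $1<p_j<\infty$, $p_j\ge q'$, and $\vec w\in A_{\vec p/q'}$. If $\Omega\in L^q$ has mean zero, then $\LL_\Omega$ and $\LL_\Omega^*$ map $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ to $L^p(v_{\vec w})$.
\end{known}

Sparse bounds for the principal value operator, with weighted consequences, appear in \cite{Ba,GWX,DX}. Recently Cao, Du, and Yabuta \cite{CDY} determined the optimal open range of such bounds, as an application of a theorem on finite sums of scales. For $\LL_\Omega$ itself and exponents in the open range we therefore claim no novelty.

At the endpoint the multilinear theory departs from the linear one.

\begin{known}[Honz\'ik \cite{Ho}, Cen \cite{Cen}]\label{thmC}
If two of $p_1,\dots,p_m$ equal $1$, there is a bounded $\Omega$ of mean zero for which $\LL_\Omega$ does not map $L^{p_1}\times\cdots\times L^{p_m}$ to $L^{p,\infty}$. If $n=1$ and exactly one exponent equals $1$, then $\LL_\Omega^*$ does so for every bounded $\Omega$ of mean zero.
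\end{known}

The case of exactly one $L^1$ input was posed as a question in \cite{Ho}, and it is recorded as open for $n\ge2$ in \cite[Problem 2]{Cen}.

\medskip

To state our results, let $\mathcal J$ be the family of all $J\subset\{0,1,\dots,m\}$ with $|J|\ge2$, except that the full set is omitted when $n=1$.

\begin{theorem}\label{thm1}
Let $1<q\le\infty$ and $2<\rho<\infty$. Let $1<p_1,\dots,p_m<\infty$ satisfy \eqref{prange}, and let $\vec r\in[1,\infty)^{m+1}$ satisfy \eqref{alpha}. The following are equivalent.
\begin{enumerate}
\item For every $J\in\mathcal J$,
\begin{equation}\label{rrange}
\sum_{j\in J}\frac1{r_j}\le\frac{|J|}{q'}+\frac1q.
\end{equation}
\item For every $\vec w\in A_{\vec p,\vec r}$ there is $C$ such that
$$\|\VV_\Omega^\rho(\ff)\|_{L^p(v_{\vec w})}\le C\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}$$
for all $\Omega\in L^q$ satisfying \eqref{mean} and all $f_j\in L_c^\infty(\R^n)$.
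\item Statement \textup{(2)} holds with $\LL_\Omega^*$ in place of $\VV_\Omega^\rho$.
\end{enumerate}
If all inequalities in \eqref{alpha} and \eqref{rrange} are strict, one can take $C\lesssim[\vec w]^\gamma$ with $\gamma=\max_{0\le j\le m}(r_j\alpha_j)^{-1}$.
\end{theorem}

The choice $\vec r=(1,q',\dots,q')$ recovers Theorem \ref{thmB}. The restriction $p_j\ge q'$ disappears, since every $\vec p$ in Theorem \ref{thmA} admits some $\vec r$ for which all the inequalities are strict. New weights appear for the old exponents as well. For instance, if all $p_j>q'$ and $p\le q$, the choice $\vec r=(q',1,q',\dots,q')$ allows $\vec w=(|x|^a,1,\dots,1)$ for $0\le a<n(p_1-1)$, whereas Theorem \ref{thmB} requires $a<n(p_1/q'-1)$.

\begin{theorem}\label{thm2}
Let $1<q\le\infty$, $2<\rho<\infty$, $p_1=1$, and $q'<p_2,\dots,p_m<\infty$. Let $\vec w\in A_{\vec p,\vec r}$ with $\vec r=(q',1,q',\dots,q')$. If $\Omega\in L^q$ satisfies \eqref{mean}, then
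$$\|\VV_\Omega^\rho(\ff)\|_{L^{p,\infty}(v_{\vec w})}\lesssim\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)},\qquad f_j\in L_c^\infty(\R^n).$$
Without weights, any of $p_2,\dots,p_m$ may also be infinite.
\end{theorem}

For bounded $\Omega$ this answers Honz\'ik's question in every dimension, and for all $\vec w\in A_{\vec p}$. The estimate fails if some $p_j<q'$, $j\ge2$. We do not decide the case $p_j=q'$ with $q<\infty$. Nor do we treat kernels in $L\log L$, for which see \cite{Cen}.

Both theorems rest on a sparse bound. A finite family $\mathcal S$ of dyadic cubes is \emph{sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$.

\begin{theorem}\label{thm3}
Let $1<q\le\infty$ and $2<\rho<\infty$, and let $\vec r\in[1,\infty)^{m+1}$ satisfy \eqref{rrange} with strict inequality for every $J\in\mathcal J$. Let $0<t\le1$ and $1/r_0(t):=1-t+t/r_0$. If $\Omega\in L^q$ satisfies \eqref{mean}, then for all $f_0,\dots,f_m\in L_c^\infty(\R^n)$,
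$$\int_{\R^n}\VV_\Omega^\rho(\ff)^t|f_0|\lesssim\|\Omega\|_q^t\sup_{\mathcal S\ \mathrm{sparse}}\sum_{Q\in\mathcal S}|Q|\av{f_0}_{r_0(t),3Q}\prod_{j=1}^m\av{f_j}_{r_j,3Q}^t.$$
\end{theorem}

Singletons do not belong to $\mathcal J$, so one $r_j$ may equal $1$. For $q=\infty$ the hypothesis says precisely that at most one does.

\medskip

The proof follows the stopping time scheme of \cite{CCDO,DHL}. The main difficulty is an $L^1$ bad function, for which decay at a single scale cannot be summed over the scales. We show that the adjoint operator at a point $z$ is small unless each remaining function correlates with some wave $|y-z|^{\ii\lambda}a\big((y-z)/|y-z|\big)$. On the line, Cen \cite{Cen} also expands in such logarithmic waves. In higher dimensions the factor $a$ is an arbitrary bounded function on a sphere. The new ingredient is Lemma \ref{key}, a nontangential maximal inequality with power decay which is uniform in $\lambda$, $a$, and the scale. Its proof uses the linearization and $TT^*$ method, as in \cite{SW}, together with the fact that two dilations with different centers differ by a translation.

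The other devices are known. Bad cubes are grouped by relative size as in \cite{CR,Se}. Truncations are handled by counting overlaps and using the Rademacher--Menshov inequality, as in \cite{KL,Lai,BS}. Long and short variations are separated as in \cite{JSW}.

\medskip

{\bf Organization.} Section \ref{sec2} fixes notation and collects elementary facts. Section \ref{sec3} deduces Theorem \ref{thm3} from three propositions, whose proofs occupy Sections \ref{sec4}, \ref{sec5}, and \ref{sec6}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

The letter $c$ denotes a small positive constant which may change from line to line, and $\MM$ is the uncentered Hardy--Littlewood maximal operator. We write $\widehat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$.

\subsection{Variation norms}
Intervals of radii have the form $(a,b]$ with $0<a<b<\infty$, and $I_k:=(2^{k-1},2^k]$. For an additive function $F$ of intervals, let $\|F\|_{V^\rho(D)}$ be the supremum of $(\sum_\nu|F(D_\nu)|^\rho)^{1/\rho}$ over finite families of disjoint intervals $D_\nu\subset D$. We omit $D$ if $D=(0,\infty)$. A sequence is regarded as an additive function of intervals of integers, and the same notation is used.

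Suppose that $D$ is partitioned into consecutive intervals $D_\nu$. Each subinterval of $D$ consists of a block of whole $D_\nu$ and at most two fragments. Hence, for $\rho\ge2$,
\begin{equation}\label{longshort}
\|F\|_{V^\rho(D)}\le\|(F(D_\nu))_\nu\|_{V^\rho}+2\Big(\sum_\nu\|F\|_{V^2(D_\nu)}^2\Big)^{1/2}.
\end{equation}
Splitting intervals into dyadic ones gives the Rademacher--Menshov inequality
\begin{equation}\label{RM}
\|(a_\nu)_{\nu=1}^{2^N}\|_{V^2}\le\sqrt2\sum_{l=0}^N\Big(\sum_{D\in\mathcal D_l}\Big|\sum_{\nu\in D}a_\nu\Big|^2\Big)^{1/2},
\end{equation}
where $\mathcal D_l$ is the partition of $\{1,\dots,2^N\}$ into blocks of length $2^l$.

Let $S_l$ be the multiplier with symbol $\chi(2^{-l}\xi)$, where $\chi$ is smooth, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $\Delta_l=S_l-S_{l-1}$. We need a standard form of L\'epingle's inequality.

\begin{knownlemma}[see \cite{JSW}]\label{lep}
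For $\rho>2$ we have $\big\|\|(\Delta_lF)_{l\in\Z}\|_{V^\rho}\big\|_{2}\lesssim\|F\|_2$.
\end{knownlemma}

In \cite{JSW} the averaging kernel has compact support. The difference between the two families of averages is controlled by a square function.

\subsection{Adjoints at one scale}
Put $y_0:=0$. For $0\le i\le m$ and functions $f_j$, $j\in\{0,\dots,m\}\setminus\{i\}$, define
$$\LL_I^i(z):=\int_{|\vec y|\in I}K(\vec y)\prod_{j\ne i}f_j(z+y_i-y_j)\,d\vec y.$$
Thus $\LL_I^0=\LL_I(\ff)$ and $\int f_0\LL_I(\ff)=\int f_i\LL_I^i$. Let $|\LL|_I^i$ be the same integral with absolute values inside. The substitution $v_j=y_i-y_j$, $j\neq i$, is linear with Jacobian $1$.

\begin{lemma}\label{holder}
For $1<q_1<\infty$,
$$|\LL|_{I_k}^i(z)\lesssim\|\Omega\|_{q_1}\prod_{j\ne i}\av{f_j}_{q_1',B(z,2^{k+1})}.$$
If $n=1$ and $|\theta_i-\theta_l|\ge m^{-3/2}$ wherever $\Omega(\theta)\ne0$, with $\theta_0:=0$, then the $L^{q_1'}$ average of $f_l$ may be replaced by its $L^1$ average.
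\end{lemma}

\begin{proof}
We may take $k=0$. The first claim is H\"older's inequality. For the second, in the variables $v_j$ the kernel is homogeneous and supported in a cone $|\vec v|\lesssim|v_l|$. Let $N(v_l)$ be the integral of $|K|^{q_1}$ in the remaining variables. It is homogeneous on each half-line, and its integral over $1\le|v_l|\le2$ is $O(\|\Omega\|_{q_1}^{q_1})$. So $N(v_l)\lesssim\|\Omega\|_{q_1}^{q_1}$ whenever $|v_l|\sim1$. Apply H\"older's inequality with $v_l$ fixed.
\end{proof}

A tuple $\vec u\in[1,\infty)^{m+1}$ is called \emph{$i$-admissible} if $u_i=1$ and $u_j>q'$ for $j\ne i$. In the situation of the second claim of Lemma \ref{holder}, we require only $u_l>1$ of the index $l$.

\subsection{Local spaces}\label{local}
Let $Q_0$ be a dyadic cube and $\OO$ an open set with $|\OO|\le|Q_0|/2$. The letter $L$ runs over the dyadic Whitney cubes of $\OO$, so that $\diam L\le\dist(L,\OO^c)\le4\diam L$. Write $\ell(L)=2^{k_L}$ for the side length. Since $\ell(L)<\ell(Q_0)$, each $L$ is contained in or disjoint from $Q_0$, and likewise for $3Q_0$. Put $\ell(x)=\ell(L)$ on $L$ and $\ell(x)=0$ off $\OO$. Then
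\begin{equation}\label{whitney}
\ell(x')\lesssim\ell(x)+|x-x'|.
\end{equation}
Define
$$\|f\|_{X_r}:=\max\Big\{\|f1_{\OO^c}\|_\infty,\ \sup_L\av f_{r,L}\Big\}.$$
By \eqref{whitney}, $\av f_{r,B(x,R)}\lesssim\|f\|_{X_r}$ whenever $R\gtrsim\ell(x)$. Let $\EE f$ equal $f$ off $\OO$ and the mean of $f$ on each $L$. Then $\|\EE f\|_\infty\le\|f\|_{X_1}$.

\subsection{Multiple weights}\label{weights}
Let $\vec w\in A_{\vec p,\vec r}$. Since $\sum_j\log\omega_j=0$, Jensen's inequality applied to all factors but one gives
\begin{equation}\label{ainfty}
\av{\omega_j}_{1/\alpha_j,Q}\le[\vec w]\exp\Big(\frac1{|Q|}\int_Q\log\omega_j\Big).
\end{equation}
So $\omega_j^{1/\alpha_j}\in A_\infty$ if $\alpha_j>0$. By the reverse H\"older inequality, $\vec w$ stays in the class when any positive $\alpha_j$ is slightly decreased. By Jensen's inequality, it also stays in the class when any $\alpha_j$ is increased.

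\section{Proof of Theorem \ref{thm3}}\label{sec3}

We use the setting of Section \ref{local}. All functions $f_j$ are bounded, $f_0$ is supported in $Q_0$, and $f_1,\dots,f_m$ are supported in $3Q_0$. Set
$$\VV^{\OO}(\ff)(x):=\|I\mapsto\LL_I(\ff)(x)\|_{V^\rho((\ell(x),\infty))},\qquad\BB(f_0,\dots,f_m):=\int|f_0|\,\VV^\OO(\ff).$$
The quantity $\BB$ is subadditive in $\Omega$ and in each $f_j$. The first proposition treats bounded inputs.

\begin{proposition}\label{good}
If $\Omega\in L^q$ satisfies \eqref{mean} and $|f_j|\le1_{3Q_0}$ for $1\le j\le m$, then
$$\int_{Q_0}\VV_\Omega^\rho(\ff)\lesssim\|\Omega\|_q|Q_0|.$$
\end{proposition}

The second replaces the smoothness of the kernel. Neither it nor the third requires \eqref{mean}.

\begin{proposition}\label{oscprop}
Let $0\le i\le m$, $|\Omega|\le1$, and $|f_j|\le1_{3Q_0}$ for $j\ne i$. For $s\ge1$ put
$$\osc_s(L):=\sup_{I\subset I_{k_L+s}}\ \sup_{z,z'\in L}|\LL_I^i(z)-\LL_I^i(z')|.$$
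Then $\sum_L|L|\osc_s(L)\lesssim2^{-cs}|Q_0|$.
\end{proposition}

It is used to prove the third, which removes one bad function.

\begin{proposition}\label{bad}
Let $\vec u$ be $i$-admissible and $f_0\ge0$. Then
$$\BB(f_0,\dots,f_m)\le\BB(f_0,\dots,\EE f_i,\dots,f_m)+C\|\Omega\|_q|Q_0|\prod_{j=0}^m\|f_j\|_{X_{u_j}}.$$
\end{proposition}

We now prove Theorem \ref{thm3}. The first two steps establish the local estimate
\begin{equation}\label{loc}
\BB(f_0,\dots,f_m)\lesssim\|\Omega\|_q|Q_0|\prod_{j=0}^m\|f_j\|_{X_{r_j}}.
\end{equation}

\medskip\noindent{\bf Step 1.}
The estimate \eqref{loc} holds with $\vec r$ replaced by any $i$-admissible $\vec u$. Indeed, apply Proposition \ref{bad} first to the index $i$, then to the exceptional index $l$ if there is one, and then to the other indices in turn. At each stage the functions already treated are bounded, so an admissible tuple is available. Proposition \ref{good} estimates the final term $\BB(\EE f_0,\dots,\EE f_m)$.

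If some $r_i=1$, the conditions for the pairs $J=\{i,j\}$ give $r_j>q'$ for $j\ne i$, so $\vec r$ is $i$-admissible. If $q=\infty$ and all $r_j>1$, then $(1,r_1,\dots,r_m)$ is $0$-admissible. In both cases \eqref{loc} follows.

\medskip\noindent{\bf Step 2.}
Let $q<\infty$ and all $r_j>1$. Suppose that some convex combination $(\beta_0,\dots,\beta_m)$ of vectors $(1/u_0,\dots,1/u_m)$ from Step 1 satisfies $\beta_j>1/r_j$ for all $j$. Then \eqref{loc} holds. To see this, normalize $\|f_j\|_{X_{r_j}}=1$ and split $f_j=\sum_{\nu\ge0}f_{j,\nu}$ according to $|f_j|\le1$ and $2^{\nu-1}<|f_j|\le2^\nu$, $\nu\ge1$. For $1\le u<\infty$ we have $\|f_{j,\nu}\|_{X_u}\lesssim2^{\nu(1-r_j/u)}$. A geometric mean of the bounds from Step 1 gives
$$\BB(f_{0,\nu_0},\dots,f_{m,\nu_m})\lesssim\|\Omega\|_q|Q_0|\prod_j2^{\nu_j(1-r_j\beta_j)},$$
which is summable.

It remains to find such a combination. Put $e_j=(1/r_j-1/q')_+$. For any $A\subset\{0,\dots,m\}$, assumed proper if $n=1$, we have
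\begin{equation}\label{excess}
\sum_{j\in A}e_j<\frac1q.
\end{equation}
This is the hypothesis for $J=\{j\in A:e_j>0\}$ if $|J|\ge2$, and it follows from $r_j>1$ otherwise.

If $n\ge2$, choose $\vartheta_j>qe_j$ with $\sum_{j=0}^m\vartheta_j=1$. Give weight $\vartheta_i$ to an $i$-admissible tuple whose other entries are close to $q'$. Then $\beta_j$ is as close as we wish to $1/q'+\vartheta_j/q$, which exceeds $1/r_j$.

If $n=1$, then for each $\theta\in\Sp^{m-1}$ the numbers $0,\theta_1,\dots,\theta_m$ have a gap of length at least $m^{-3/2}$. So there is a fixed partition of the sphere into sets $\Sigma_A$, indexed by nonempty proper subsets $A$, with $|\theta_i-\theta_l|\ge m^{-3/2}$ on $\Sigma_A$ for $i\in A$ and $l\notin A$. Discard the null sets, and let $c_A$ be the mean of $\Omega$ on $\Sigma_A$. The function $\sum_Ac_A1_{\Sigma_A}$ has mean zero and is bounded by $C\|\Omega\|_q$, so the case $q=\infty$ applies to it. For $(\Omega-c_A)1_{\Sigma_A}$, use \eqref{excess} to choose $\vartheta_j>qe_j$ with $\sum_{j\in A}\vartheta_j=\sum_{j\notin A}\vartheta_j=1$. For $i\in A$ and $l\notin A$, give weight $\vartheta_i\vartheta_l$ to an $i$-admissible tuple with $u_l$ close to $1$ and the remaining entries close to $q'$. Again $\beta_j$ is close to $1/q'+\vartheta_j/q$. This proves \eqref{loc}.

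\medskip\noindent{\bf Step 3.}
For $f_0\ge0$, H\"older's inequality gives
$$\int f_0\,\VV^\OO(\ff)^t\le\Big(\int f_0^{r_0(t)/r_0}\,\VV^\OO(\ff)\Big)^t\Big(\int f_0^{r_0(t)}\Big)^{1-t}.$$
Hence, by \eqref{loc},
\begin{equation}\label{loct}
\int f_0\,\VV^\OO(\ff)^t\lesssim\|\Omega\|_q^t|Q_0|\,\|f_0\|_{X_{r_0(t)}}\prod_{j=1}^m\|f_j\|_{X_{r_j}}^t.
\end{equation}

Now let the $f_j\in L_c^\infty$ be arbitrary, with $f_0\ge0$, and fix $N$. For a dyadic cube $Q$, let $U_Q(x)$ be the $V^\rho((2^{-N},\ell(Q)])$ norm of $I\mapsto\LL_I(\ff)(x)$. On $Q$ it depends only on the functions $f_j1_{3Q}$. Given $Q_0$, let $\OO$ be the union over $0\le j\le m$ of the sets
$$\big\{\MM(|f_j|^{r_j}1_{3Q_0})>C_0\av{f_j}_{r_j,3Q_0}^{r_j}\big\},$$
with $r_0(t)$ in place of $r_0$. For large $C_0$ we have $|\OO|\le|Q_0|/2$. Also $\|f_j1_{3Q_0}\|_{X_{r_j}}\lesssim\av{f_j}_{r_j,3Q_0}$, because a fixed dilate of each $L$ meets $\OO^c$. Splitting the radii at $\ell(x)$ gives, on $Q_0$,
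$$U_{Q_0}^t\le\VV^\OO(\ff1_{3Q_0})^t+\sum_{L\subset Q_0}1_LU_L^t.$$
By \eqref{loct},
$$\int_{Q_0}f_0U_{Q_0}^t\le C\|\Omega\|_q^t|Q_0|\av{f_0}_{r_0(t),3Q_0}\prod_{j=1}^m\av{f_j}_{r_j,3Q_0}^t+\sum_{L\subset Q_0}\int_Lf_0U_L^t.$$
Start from finitely many dyadic cubes of side $2^N$ covering the support of $f_0$, and iterate. Since $U_Q=0$ for $\ell(Q)\le2^{-N}$, only finitely many cubes occur, and they form a sparse family. Letting $N\to\infty$ proves the theorem.\qed

\section{Proof of Proposition \ref{good}}\label{sec4}

Normalize $\|\Omega\|_q=1$.

\medskip\noindent{\bf Step 1.}
Let $h_1,\dots,h_m$ be bounded by a constant and have Fourier support in $\{|\xi|\le2^{l+1}\}$. Suppose that $h_1\in L^2$ has Fourier support in $\{|\xi|\ge2^{l-1}\}$. We claim that, for $I\subset I_k$ and $s=k+l$,
\begin{equation}\label{single}
\|\LL_I(\hh)\|_2\lesssim2^{-c|s|}\|h_1\|_2,\qquad\|\LL_I(\hh)\|_1\lesssim2^{-c|s|}\|h_1\|_2\|h_2\|_2.
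\end{equation}
By scaling we may take $k=0$. If $s\le0$, then \eqref{mean} lets us replace $\prod_jh_j(x-y_j)$ by $\prod_jh_j(x-y_j)-\prod_jh_j(x)$, and Bernstein's inequality gives a factor $2^s$.

Let $s>0$. We first assume only that $\Omega\in L^2$, and average radially; compare \cite{Cen}. Write $K_I=K1_{\{|\vec y|\in I\}}$, $\vec y=(y_1,y')$, and
$$\beta(\xi):=\Big\|\int K_I(y_1,y')e^{-\ii\xi\cdot y_1}dy_1\Big\|_{L^2(dy')}.$$
For $1\le\tau\le1+\eta\le2$, homogeneity gives $\|\tau^{mn}K_I(\tau\cdot)-K_I\|_2\lesssim\eta^{1/2}\|\Omega\|_2$. Since the kernels are supported in the unit ball, it follows that $\beta(\xi)\lesssim\beta(\xi/\tau)+\eta^{1/2}\|\Omega\|_2$. Plancherel's theorem in the direction of $\xi$, with Cauchy--Schwarz in the orthogonal directions, gives $\int_\R\beta(\tau\xi)^2d\tau\lesssim|\xi|^{-1}\|\Omega\|_2^2$. Averaging in $\tau$ with $\eta=|\xi|^{-1/2}$, we get $\beta(\xi)\lesssim|\xi|^{-1/4}\|\Omega\|_2$ for $|\xi|\ge1$. Hence
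$$\Theta(x):=\Big\|\int K_I(y_1,y')h_1(x-y_1)\,dy_1\Big\|_{L^2(dy')}$$
satisfies $\|\Theta\|_2\lesssim2^{-s/4}\|\Omega\|_2\|h_1\|_2$. Moreover $|\LL_I(\hh)(x)|\lesssim\Theta(x)\av{h_2}_{2,B(x,1)}$. This proves both bounds with the factor $2^{-s/4}\|\Omega\|_2$.

By Minkowski's inequality, both bounds also hold with the factor $\|\Omega\|_1$. Splitting $\Omega\in L^q$ at height $2^{s/8}$ yields \eqref{single}.

Next divide $I_k$ into $M$ equal intervals $I_{k,\nu}$. Each $|\LL|^0_{I_{k,\nu}}$ has $L^2$ norm $O(M^{-1}\|h_1\|_2)$. So \eqref{longshort} and \eqref{single}, with a suitable $M$, give
\begin{equation}\label{short}
\big\|\|I\mapsto\LL_I(\hh)\|_{V^2(I_k)}\big\|_2\lesssim(M2^{-c|s|}+M^{-1/2})\|h_1\|_2\lesssim2^{-c|s|/4}\|h_1\|_2.
\end{equation}
Any two distinct indices may play the roles of $1$ and $2$.

\medskip\noindent{\bf Step 2.}
Fix an integer $a$ with $2^a\ge8m$. Telescope $\bigotimes_jS_lf_j-\bigotimes_jS_{l-1}f_j$ into $m$ terms, each containing a factor $\Delta_lf_i$. Expand each other factor as $S_{l-a}f_j$ plus terms $\Delta_{l-a'}f_j$ with $0\le a'<a$. This writes $\bigotimes_jf_j$ as a sum of boundedly many series $\sum_l\bigotimes_jh_{j,l}$, in each of which $h_{i,l}=\Delta_lf_i$ for some $i$, and either
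\begin{itemize}
\item[(I)] $h_{j,l}=S_{l-a}f_j$ for all $j\ne i$, or
\item[(II)] $h_{j,l}=\Delta_{l-a'}f_j$ for some $j\ne i$.
\end{itemize}
The partial sums of the full expansion converge boundedly almost everywhere, so it may be inserted in each $\LL_I$.

Fix one series and $s\in\Z$, and put $F(I)=\sum_k\LL_{I\cap I_k}(\hh_{s-k})$. It suffices to prove $\int_{Q_0}\|F\|_{V^\rho}\lesssim2^{-c|s|}|Q_0|$ and sum in $s$. Apply \eqref{longshort} to the partition $\{I_k\}$. By \eqref{short}, the second term has $L^2$ norm $O(2^{-c|s|}\|f_i\|_2)$.

In case (II), the first term is at most $\sum_k|F(I_k)|$. Its $L^1$ norm is $O(2^{-c|s|}\|f_i\|_2\|f_j\|_2)$ by \eqref{single} and Cauchy--Schwarz.

In case (I), $F(I_k)$ has Fourier support in $\{2^{s-k-2}\le|\xi|\le2^{s-k+2}\}$. Restrict $k$ to a residue class modulo $6$, and let $G$ be the sum of these $F(I_k)$. Then the partial sums are $S_{s-k+2}G$. By Lemma \ref{lep}, orthogonality, and \eqref{single}, the first term has $L^2$ norm $O(2^{-c|s|}\|f_i\|_2)$.

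Since $\|f_j\|_2\lesssim|Q_0|^{1/2}$ for all $j$, the proposition follows.\qed

\section{Proof of Proposition \ref{oscprop}}\label{sec5}

Fix a Lipschitz function $\psi$ with $1_{[0,4]}\le\psi\le1_{[0,5]}$ on $[0,\infty)$. Let $\mathcal A$ consist of the functions
$$\phi(y)=\psi(|y|)\,|y|^{\ii\lambda}a(y/|y|),\qquad\lambda\in\R,\quad\|a\|_{L^\infty(\Sp^{n-1})}\le1,$$
where $\Sp^0$ carries counting measure. Put
$$\mathcal D_kh(z):=\sup_{\phi\in\mathcal A}\Big|\int_{\R^n}h(z+2^ky)\phi(y)\,dy\Big|.$$
Let $\varphi\in C_c^\infty(B(0,1))$ be even and nonnegative with integral $1$. Write $\varphi_k=2^{-kn}\varphi(2^{-k}\cdot)$ and $P_kh=\varphi_k*h$.

\begin{lemma}\label{key}
For $s\ge0$ let
$$\mathcal N_sh(x):=\sup_{k\in\Z}\ \sup_{|z-x|\le\sqrt n\,2^{k-s}}\mathcal D_k(h-P_{k-s}h)(z).$$
Then $\|\mathcal N_sh\|_2\lesssim2^{-s/42}\|h\|_2$.
\end{lemma}

\begin{proof}
Since $\mathcal N_sh\lesssim\MM h$, we may assume that $\epsilon:=2^{-s/7}$ is small. By separability and monotone convergence, we may restrict $(k,2^{-k}(z-x),\phi)$ to a finite set and make a measurable choice $k_x,z_x,\phi_x$. It then suffices to bound the linear operator $Uh(x)=\int h\,\Phi_x$, where
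$$\Phi_x(y)=2^{-k_xn}H_x\big(2^{-k_x}(y-z_x)\big),\qquad H_x=\phi_x-\varphi_{-s}*\phi_x.$$
The function $H_x$ is bounded by $2$, is supported in $B(0,6)$, and satisfies
\begin{equation}\label{eigen}
|H_x(ty)-t^{\ii\lambda_x}H_x(y)|\lesssim|t-1|,\qquad1/2\le t\le2,
\end{equation}
uniformly in $\lambda_x$. For $\phi_x$ this is clear. It passes to the convolution because $\|t^n\varphi_{-s}(t\cdot)-\varphi_{-s}\|_1\lesssim|t-1|$.

For $\theta\in\Sp^{n-1}$ and a suitable constant $C_1$, set
$$\Gamma_x(\theta)^2:=\int_{|\xi\cdot\theta|\le C_1\epsilon|\xi|}|\widehat{H_x}(\xi)|^2d\xi.$$
By Fubini's theorem,
\begin{equation}\label{Gamma}
\int_{\Sp^{n-1}}\Gamma_x(\theta)^2\,d\sigma(\theta)\lesssim\epsilon.
\end{equation}
Let $k_{x'}\le k_x$ and $R=2^{k_x}$. The product $\langle\Phi_x,\Phi_{x'}\rangle$ is $O(R^{-n})$ and vanishes unless $|x-x'|\lesssim R$. We claim that
\begin{equation}\label{pair}
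|\langle\Phi_x,\Phi_{x'}\rangle|\lesssim R^{-n}\Big(\epsilon^{1/3}+\Gamma_{x'}\Big(\frac{x-x'}{|x-x'|}\Big)\Big)\qquad\text{if }|x-x'|\ge\epsilon R.
\end{equation}

To prove this, rescale and translate so that $k_{x'}=0$ and $z_{x'}=0$. Then $R\ge1$. Write $z=z_x$, $H=H_x$, $F=H_{x'}$, and $\kappa=\lambda_x-\lambda_{x'}$. We may assume $|z|\le12R$, and must estimate
$$\mathcal I:=\int H\Big(\frac{y-z}R\Big)\overline{F(y)}\,dy.$$
For $0\le\tau\le1$, substitute $y=u/(1+\tau)$, apply \eqref{eigen} to both factors, and then put $u=y+\tau z$. This gives
$$\mathcal I=\int H\Big(\frac{y-z}R\Big)\overline{(1+\tau)^{\ii\kappa}F(y+\tau z)}\,dy+O(\tau).$$
Average over $0\le\tau\le\tau_0:=\epsilon^2/R$. All the translates $F(\cdot+\tau z)$ are supported in a fixed ball. So Cauchy--Schwarz and Plancherel give
$$|\mathcal I|\lesssim\epsilon^2+\big\|\mu(z\cdot\xi)\widehat F(\xi)\big\|_{L^2(d\xi)},\qquad\mu(\zeta):=\frac1{\tau_0}\int_0^{\tau_0}e^{\ii(\kappa\log(1+\tau)+\tau\zeta)}d\tau.$$
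Note that $|\mu|\le1$. We cover the frequency space by four regions.

(a) $|\xi|\le\epsilon^{-6}$. Here $|\widehat F|\lesssim2^{-s}|\xi||\widehat{\phi_{x'}}|\le\epsilon|\widehat{\phi_{x'}}|$, so the contribution is $O(\epsilon)$.

(b) $|\xi|>\epsilon^{-6}$ and $|z\cdot\xi|\le\epsilon^{-4}R$. Since $|z-(x-x')|\le2\sqrt n\,\epsilon^7R$, we have $|(x-x')\cdot\xi|\lesssim\epsilon^2R|\xi|\le\epsilon|x-x'||\xi|$. This region therefore contributes at most the term $\Gamma_{x'}$ in \eqref{pair}.

(c) $\xi\in S:=\{|z\cdot\xi+\kappa|<\epsilon|z\cdot\xi|\}$. This set is empty if $\kappa=0$. Otherwise $-z\cdot\xi/\kappa$ lies between $(1+\epsilon)^{-1}$ and $(1-\epsilon)^{-1}$ on $S$. Thus the dilates $t_\nu S$, with $t_\nu=e^{3\nu\epsilon}$ and $0\le\nu\le\epsilon^{-2/3}$, are disjoint. By \eqref{eigen} and Plancherel,
$$\|\widehat F\|_{L^2(S)}\lesssim\|\widehat F\|_{L^2(t_\nu S)}+|t_\nu-1|.$$
We have $|t_\nu-1|\lesssim\epsilon^{1/3}$, and for some $\nu$ the first term is also $O(\epsilon^{1/3})$. So the contribution is $O(\epsilon^{1/3})$.

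(d) $\zeta=z\cdot\xi$ satisfies $|\zeta|>\epsilon^{-4}R$ and $|\zeta+\kappa|\ge\epsilon|\zeta|$. The derivative of the phase in $\mu$ is $(\zeta+\kappa+\tau\zeta)/(1+\tau)$. It is monotone in $\tau$ and has modulus at least $\epsilon|\zeta|/4$. By van der Corput's lemma, $|\mu(\zeta)|\lesssim(\tau_0\epsilon|\zeta|)^{-1}\le\epsilon$.

This proves \eqref{pair}. Now let $g\in L^2$. By symmetry,
$$\|U^*g\|_2^2\le2\iint_{k_{x'}\le k_x}|g(x)||g(x')||\langle\Phi_x,\Phi_{x'}\rangle|\,dx'dx.$$
The pairs with $|x-x'|<\epsilon2^{k_x}$ and the term $\epsilon^{1/3}$ in \eqref{pair} contribute $O(\epsilon^{1/3}\int|g|\MM g)$. For the remaining term write $x'=x-r\theta$. Let $\MM_\theta$ be the one-dimensional maximal operator in the direction $\theta$, and let $g_\theta(x')=|g(x')|\Gamma_{x'}(\theta)$. That term is at most a constant times
$$\int_{\Sp^{n-1}}\int|g|\,\MM_\theta g_\theta\,dx\,d\sigma(\theta)\lesssim\|g\|_2\Big(\int_{\Sp^{n-1}}\|g_\theta\|_2^2\,d\sigma(\theta)\Big)^{1/2}\lesssim\epsilon^{1/2}\|g\|_2^2,$$
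by \eqref{Gamma}. Hence $\|U\|\lesssim\epsilon^{1/6}=2^{-s/42}$.
\end{proof}

The next lemma connects $\mathcal D_k$ with the multilinear operator.

\begin{lemma}\label{mellin}
Let $|\Omega|\le1$ and $|f_j|\le2$ for $j\ne i$. For $I\subset I_k$ and every $l\ne i$,
$$|\LL_I^i(z)|\lesssim\big(\mathcal D_kf_l(z)\big)^{1/4}.$$
\end{lemma}

\begin{proof}
Take $k=0$ and $z=0$, and put $D=\mathcal D_0f_l(0)\lesssim1$. Let $0<\eta\le1/2$ and $0\le u\le\eta$. By homogeneity, replacing $\vec y$ by $e^u\vec y$ in the arguments of the $f_j$ has the same effect as replacing $I$ by $e^uI$. This changes $\LL_I^i(0)$ by $O(\eta)$. Average in $u$, pass to the variables $v_j=y_i-y_j$, and fix those with $j\ne l$. We obtain
\begin{equation}\label{thick}
|\LL_I^i(0)|\lesssim\eta+\sup_{|G|\le1/\eta}\int_{|v|\le2}\Big|\int_0^\eta G(u)f_l(e^uv)\,du\Big|\,dv.
\end{equation}
For $\theta\in\Sp^{n-1}$ let $H_\theta(\tau)=e^{n\tau}\psi(e^\tau)f_l(e^\tau\theta)$, $\tau\in\R$. Then $|\widehat{H_\theta}(\lambda)|\lesssim1$. Choosing the factor $a$ in the definition of $\mathcal A$ appropriately gives $\int|\widehat{H_\theta}(\lambda)|\,d\sigma(\theta)\le D$. Hence
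\begin{equation}\label{Hl2}
\sup_\lambda\int|\widehat{H_\theta}(\lambda)|^2d\sigma(\theta)\lesssim D.
\end{equation}
The region $|v|\le\eta$ contributes $O(\eta)$ to \eqref{thick}. With $v=e^\tau\theta$, the rest of the integral equals
$$\int_{\Sp^{n-1}}\int_{\log\eta}^{\log2}\Big|\int_0^\eta G(u)e^{-nu}H_\theta(\tau+u)\,du\Big|\,d\tau\,d\sigma(\theta).$$
By Cauchy--Schwarz, Plancherel in $\tau$, and \eqref{Hl2}, this is
$$\lesssim\big(\log(2/\eta)\big)^{1/2}\|G\|_{L^2(0,\eta)}D^{1/2}\lesssim\eta^{-1}D^{1/2}.$$
Choose $\eta\sim D^{1/4}$, or let $\eta\to0$ if $D=0$.
\end{proof}

We can now prove the proposition. Fix $L$, and put $k=k_L+s$ and $s_1=\lfloor s/2\rfloor$. If every $f_j$ is replaced by $P_{k-s_1}f_j$, then $\LL_I^i$ becomes Lipschitz with constant $O(2^{s_1-k})$, so it oscillates by $O(2^{-s/2})$ on $L$. The error in this replacement is a sum of $m$ terms, each containing a factor $f_l-P_{k-s_1}f_l$. Any two points of $L$ are within distance $\sqrt n\,2^{k-s_1}$. Lemma \ref{mellin} therefore gives
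$$\osc_s(L)\lesssim2^{-s/2}+\sum_{l\ne i}\inf_{x\in L}\big(\mathcal N_{s_1}f_l(x)\big)^{1/4}.$$
The cubes $L$ are disjoint. By H\"older's inequality and Lemma \ref{key},
$$\sum_L|L|\osc_s(L)\lesssim2^{-s/2}|\OO|+|\OO|^{7/8}\sum_{l\ne i}\|\mathcal N_{s_1}f_l\|_2^{1/4}\lesssim2^{-cs}|Q_0|.$$
This completes the proof.\qed

\section{Proof of Proposition \ref{bad}}\label{sec6}

Normalize $\|\Omega\|_q=1$ and $\|f_j\|_{X_{u_j}}=1$ for all $j$.

\medskip\noindent{\bf Step 1.}
We first bound the error by $C\sum_s\mathcal E_s$, for certain quantities $\mathcal E_s$ which are subadditive in $\Omega$ and in each $f_j$, $j\ne i$.

Suppose $i\ge1$. Write $f_i-\EE f_i=\sum_Lb_L$, where $b_L$ is supported in $L$, has integral zero, and satisfies $\|b_L\|_1\le2|L|$. Let $\ff_L$ be $\ff$ with $f_i$ replaced by $b_L$. If $I\subset(\ell(x),\infty)$ and $\LL_{I\cap I_k}(\ff_L)(x)\ne0$, then $\ell(x)<2^k$ and $\dist(x,L)\le2^k$. By \eqref{whitney}, $k\ge k_L-s_0$ for a dimensional constant $s_0$. So we may take
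$$W_s(I):=\sum_L\LL_{I\cap I_{k_L+s}}(\ff_L),\qquad\mathcal E_s:=\int|f_0|\,\|W_s\|_{V^2},\qquad s\ge-s_0.$$

Suppose $i=0$. Since $\ell(\cdot)$ is constant on $L$, for $x\in L$ we have
$$\VV^\OO(\ff)(x)\le\inf_L\VV^\OO(\ff)+\sum_{s\ge1}O_s(L),$$
where
$$O_s(L):=\sup_{z,z'\in L}\|I\mapsto\LL^0_I(z)-\LL^0_I(z')\|_{V^2(I_{k_L+s})}.$$
Multiply by $f_0$ and integrate, using $\int_Lf_0=\int_L\EE f_0\le|L|$. We see that we may take $\mathcal E_s:=\sum_L|L|O_s(L)$, $s\ge1$.

\medskip\noindent{\bf Step 2.}
By admissibility, we can choose $1<q_1<q$ so that the exponents $\tilde u_j\in\{q_1',1\}$ provided by Lemma \ref{holder} satisfy $\tilde u_j<u_j$ for all $j\ne i$. In both cases of Step 1, taking absolute values gives
\begin{equation}\label{size}
\mathcal E_s\lesssim\sum_L|L|\sup_{z\in L}|\LL|^i_{I_{k_L+s}}(z)\lesssim|Q_0|\,\|\Omega\|_{q_1}\prod_{j\ne i}\|f_j\|_{X_{\tilde u_j}}.
\end{equation}
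This handles the finitely many $s\le0$. For $s\ge1$ we shall prove
\begin{equation}\label{decay}
\mathcal E_s\lesssim2^{-cs}|Q_0|\,\|\Omega\|_\infty\prod_{j\ne i}\|f_j\|_\infty.
\end{equation}
Assume this for now, and split $\Omega$ and each $f_j$, $j\ne i$, at a height $A\ge1$. The large parts satisfy
$$\|\Omega1_{\{|\Omega|>A\}}\|_{q_1}\lesssim A^{-c},\qquad\|f_j1_{\{|f_j|>A\}}\|_{X_{\tilde u_j}}\le A^{1-u_j/\tilde u_j}\le A^{-c}.$$
So \eqref{size} and \eqref{decay} give $\mathcal E_s\lesssim(A^{-c}+A^{m+1}2^{-cs})|Q_0|$. Taking for $A$ a small power of $2^s$ and summing in $s$ proves the proposition.

It remains to prove \eqref{decay}. Assume $|\Omega|\le1$ and $|f_j|\le1$ for $j\ne i$. If $i=0$, the inequality $\|F\|_{V^2}^2\le\|F\|_{V^1}\sup_I|F(I)|$ gives $O_s(L)\lesssim\osc_s(L)^{1/2}$. Then \eqref{decay} follows from Proposition \ref{oscprop} and Cauchy--Schwarz. From now on $i\ge1$, and we must estimate $\int_{Q_0}\|W_s\|_{V^2}$.

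\medskip\noindent{\bf Step 3.}
Let $L^*$ be the ball concentric with $L$ of radius $2\sqrt n\,2^s\ell(L)$. It contains the support of $\LL_I(\ff_L)$ for $I\subset I_{k_L+s}$. Put
$$N(x):=\sum_L1_{3L^*}(x),\qquad Y:=2^{-sn}N.$$
The size of $K$ gives $\|W_s\|_{V^1}\lesssim Y$. Clearly $\|Y\|_1\lesssim|Q_0|$. For $h\ge0$ we have $\int Yh\lesssim\sum_L|L|\inf_L\MM h\le\int_\OO\MM h$, so $\|Y\|_2\lesssim|Q_0|^{1/2}$. The set $Z:=\{N>2^{(n+1)s}\}$ thus has measure $O(2^{-s}|Q_0|)$, and
\begin{equation}\label{exc}
\int_Z\|W_s\|_{V^2}\lesssim2^{-s/2}|Q_0|.
\end{equation}

Divide each $I_k$ into $M$ equal intervals $I_{k,\nu}$. For fixed $y_i$, the set of the remaining variables with $|\vec y|\in I_{k,\nu}$ is a shell in $\R^{(m-1)n}$. Its radius is at most $2^k$ and its thickness is $O(2^kM^{-1/2})$. Hence $\|W_s\|_{V^1(I_{k,\nu})}\lesssim M^{-1/2}Y$, while the sum of these quantities over $k$ and $\nu$ is $O(Y)$. By \eqref{longshort},
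\begin{equation}\label{discrete}
\|W_s\|_{V^2}\lesssim M^{-1/4}Y+\sum_{\nu=1}^M\big\|(W_s(I_{k,\nu}))_{k\in\Z}\big\|_{V^2}.
\end{equation}

\medskip\noindent{\bf Step 4.}
Fix $\nu$ and put $F_L=\LL_{I_{k_L+s,\nu}}(\ff_L)$. For $|g|\le1_{Q_0}$, let $\LL^i$ be formed with $g$ in the place of $f_0$. The cancellation of $b_L$ gives
$$\Big|\int gF_L\Big|=\Big|\int b_L\,\LL^i_{I_{k_L+s,\nu}}\Big|\le2|L|\osc_s(L).$$
By duality and Proposition \ref{oscprop},
\begin{equation}\label{uncond}
\Big\|\sum_Lc_LF_L\Big\|_{L^1(Q_0)}\lesssim2^{-cs}|Q_0|\qquad\text{whenever }|c_L|\le1.
\end{equation}

Let $d(L)$ be the number of Whitney cubes $L'$ with $3L'^*\supset3L^*$; it is finite since $|\OO|<\infty$. If $x\in L^*$, then $1\le d(L)\le N(x)$. If $x\in L^*\cap L'^*$ and $\ell(L)<\ell(L')$, then $3L^*\subsetneq3L'^*$, so $d(L)>d(L')$. Put $G_d=\sum_{L:\,d(L)=d}F_L$.

At a point $x\notin Z$, the cubes with $x\in L^*$ are thus ordered by $d$ oppositely to their size. So sums of $W_s(I_{k,\nu})(x)$ over disjoint intervals of $k$ are sums of $G_d(x)$ over disjoint intervals of $d\in[1,2^{(n+1)s}]$. By \eqref{RM},
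$$\big\|(W_s(I_{k,\nu})(x))_k\big\|_{V^2}\lesssim\sum_{l=0}^{(n+1)s}\Big(\sum_{D\in\mathcal D_l}\Big|\sum_{d\in D}G_d(x)\Big|^2\Big)^{1/2}.$$
By Khintchine's inequality and \eqref{uncond}, each of these square functions has $L^1(Q_0)$ norm $O(2^{-cs}|Q_0|)$. Together with \eqref{exc} and \eqref{discrete}, this gives
$$\int_{Q_0}\|W_s\|_{V^2}\lesssim\big(2^{-s/2}+M^{-1/4}+Ms2^{-cs}\big)|Q_0|.$$
Taking $M\sim2^{cs/2}$ proves \eqref{decay}.\qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec7}

\subsection{Sufficiency in Theorem \ref{thm1}}
Assume (1) and let $\vec w\in A_{\vec p,\vec r}$. We first reduce to strict inequalities. Every $J\in\mathcal J$ satisfies $\sum_{j\in J}1/p_j<|J|/q'+1/q$. This is \eqref{prange} if $0\notin J$, and the sum is at most $1$ if $0\in J$. So each $J$ for which \eqref{rrange} is an equality contains an index with $\alpha_j>0$.

Decrease $1/r_j$ by $\epsilon$ if $\alpha_j>0$, and increase it by $\epsilon/(m+1)$ if $\alpha_j=0$. In the latter case $1/r_j=1/p_j<1$. For small $\epsilon$, the new tuple lies in $[1,\infty)^{m+1}$ and satisfies \eqref{alpha} and \eqref{rrange} strictly. By Section \ref{weights}, $\vec w$ belongs to the new class.

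The rest is the usual weighted estimate for sparse forms; compare \cite{LMO,Ni}. Let $t=\min\{1,p\}$ and
$$u_0=r_0(t),\quad P_0=(p/t)',\qquad u_j=r_j/t,\quad P_j=p_j/t\quad(j\ge1).$$
Then $\sum_{j=0}^m1/P_j=1$, $1/u_j-1/P_j=t\alpha_j$, and $1/u_j\le\gamma t\alpha_j$ for all $j$, with $\gamma\ge1$. Put $\sigma_j=\omega_j^{1/\alpha_j}$, and define $h_j$ by $|f_0|=h_0\sigma_0^{1/u_0}$ and $|f_j|^t=h_j\sigma_j^{1/u_j}$ for $j\ge1$. Then
$$\|h_0\|_{L^{P_0}(\sigma_0)}=\|f_0\omega_0^{-t}\|_{P_0},\qquad\|h_j\|_{L^{P_j}(\sigma_j)}=\|f_j\|_{L^{p_j}(w_j)}^t.$$

For $Q$ in a sparse family, let $x_j=\sigma_j(E_Q)/|3Q|\le\av{\sigma_j}_{1,3Q}$. Since $\prod_j\sigma_j^{\alpha_j}=1$, H\"older's inequality gives $\prod_jx_j^{\alpha_j}\gtrsim1$. Therefore
$$|Q|\prod_j\av{\sigma_j}_{1,3Q}^{1/u_j}\le[\vec w]^{\gamma t}|Q|\prod_jx_j^{1/u_j-\gamma t\alpha_j}\lesssim[\vec w]^{\gamma t}\prod_j\sigma_j(E_Q)^{1/P_j}.$$
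The sum in Theorem \ref{thm3} is thus at most
$$C[\vec w]^{\gamma t}\sum_Q\prod_{j=0}^m\sigma_j(E_Q)^{1/P_j}\Big(\frac1{\sigma_j(3Q)}\int_{3Q}h_j^{u_j}\sigma_j\Big)^{1/u_j}\lesssim[\vec w]^{\gamma t}\prod_{j=0}^m\|h_j\|_{L^{P_j}(\sigma_j)}.$$
In the last step we used H\"older's inequality and the weighted dyadic maximal theorem. The latter applies because $u_j<P_j$ and the cubes $3Q$ belong to $3^n$ dyadic lattices \cite{LN}. Taking the supremum over $\|f_0\omega_0^{-t}\|_{P_0}\le1$ gives (2), with the stated constant in the strict case. Clearly (2) implies (3).

\subsection{Necessity in Theorem \ref{thm1}}\label{nec}
Assume (3), and fix $J\in\mathcal J$ and $0<\epsilon<1$. We use kernels concentrated near a subspace, as in the unweighted examples of \cite{DS}. Let $e\in\R^n$ be a unit vector and let $\delta>0$ be small.

If $J$ is a proper subset, put $d=n$, $F_j=B(0,\delta)$ for $j\in J$, and $F_j=B(3e,1)$ for $j\notin J$. Let $U=\min\{1,|x|\}^{-d(1-\epsilon)}$. Set $\omega_j=U^{\alpha_j}$ for $j\in J$, $\omega_l=U^{-\sum_{j\in J}\alpha_j}$ for one $l\notin J$, and $\omega_j=1$ otherwise.

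If $J$ is the full set, then $n\ge2$. Put $d=n-1$, and let $F_j$ be the $\delta$-neighborhood of the segment $Z_j=[4j,4j+1]e$. Let $U_j=\min\{1,\dist(x,Z_j)\}^{-d(1-\epsilon)}$, and set $\omega_j=U_j^{\alpha_j}U_{j-1}^{-\alpha_{j-1}}$, with indices modulo $m+1$.

In both cases $\prod_j\omega_j=1$. The functions $U$ and $U_j$ are $A_1$ weights. Bounding their negative powers by suprema over the cube shows that $w_j=\omega_j^{-p_j}$ defines a tuple $\vec w\in A_{\vec p,\vec r}$, which is independent of $\delta$. For $j\in J$ we have $|F_j|\sim\delta^d$ and $\omega_j\ge\delta^{-d(1-\epsilon)\alpha_j}$ on $F_j$. For $j\notin J$ we have $|F_j|\sim1$ and $\omega_j=1$ on $F_j$.

The points $(x_0-x_1,\dots,x_0-x_m)$ with $x_j\in F_j$ have length comparable to $1$. They lie in an open half-space, and within $O(\delta)$ of a subspace of codimension $d(|J|-1)$. Their radial projection $\Sigma$ is therefore disjoint from $-\Sigma$, and $\sigma(\Sigma)\lesssim\delta^{d(|J|-1)}$. For $\Omega=1_\Sigma-1_{-\Sigma}$ we get
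$$\LL_\Omega^*(1_{F_1},\dots,1_{F_m})\gtrsim\prod_{j=1}^m|F_j|\qquad\text{on }F_0.$$
So (3) implies $\prod_{j=0}^m\big(|F_j|^{1-1/p_j}\inf_{F_j}\omega_j\big)\lesssim\delta^{d(|J|-1)/q}$. Letting $\delta\to0$ gives
$$\sum_{j\in J}\Big(1-\frac1{p_j}-(1-\epsilon)\alpha_j\Big)\ge\frac{|J|-1}q.$$
As $\epsilon\to0$ this becomes \eqref{rrange}.\qed

\subsection{Proof of Theorem \ref{thm2}}
Here $\alpha_j>0$ for all $j\ne1$. By Section \ref{weights} we may slightly increase these $r_j$, so that Theorem \ref{thm3} applies with $r_1=1$. Write $v=v_{\vec w}$ and $b=1/(p\alpha_0)\ge1$. By \eqref{ainfty} and the reverse H\"older inequality, $v\in A_\infty$ and $\av v_{b_1,Q}\lesssim\av v_{1,Q}$ for some $b_1>b$.

Let $\MM^v$ be the maximal operator with respect to the doubling measure $v\,dx$, and put
$$\mathbf M(x):=\sup_{Q\ni x}\prod_{j=1}^m\av{f_j}_{r_j,Q}.$$
By H\"older's inequality, $\av{f_j}_{r_j,Q}\le\av{f_j/\omega_j}_{p_j,Q}\av{\omega_j}_{1/\alpha_j,Q}$. Also $\av{\omega_0}_{1/\alpha_0,Q}\ge\av v_{1,Q}^{1/p}$. Hence
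$$\mathbf M\le[\vec w]\prod_{j=1}^m\MM^v\big(|f_j|^{p_j}w_j/v\big)^{1/p_j}.$$
The weak type $(1,1)$ bound for $\MM^v$ and H\"older's inequality for weak spaces give
\begin{equation}\label{weakM}
\|\mathbf M\|_{L^{p,\infty}(v)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
Without weights, \eqref{weakM} also holds when some $p_j=\infty$, since $\mathbf M\le\prod_j\MM(|f_j|^{r_j})^{1/r_j}$ and we may choose $q'<r_j<p_j$ for $j\ge2$.

Take $t=p/2$. Then $1/r_0(t)=\frac12(1+1/b)=\vartheta+(1-\vartheta)/b_1$ for some $1/2<\vartheta\le1$. Let $G$ be a bounded subset of $\{\VV_\Omega^\rho(\ff)>\lambda\}$ on which $v$ is bounded. By H\"older's inequality and $v\in A_\infty$, for $Q$ in a sparse family,
$$|Q|\av{v1_G}_{r_0(t),3Q}\le|Q|\av{v1_G}_{1,3Q}^{\vartheta}\av v_{b_1,3Q}^{1-\vartheta}\lesssim v(E_Q)\Big(\frac{v(G\cap3Q)}{v(3Q)}\Big)^{\vartheta}.$$
Theorem \ref{thm3} with $f_0=v1_G$ now gives
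$$\lambda^tv(G)\lesssim\|\Omega\|_q^t\int\mathbf M^t(\MM^v1_G)^\vartheta v\lesssim\|\Omega\|_q^t\,\|\mathbf M\|_{L^{p,\infty}(v)}^t\big\|(\MM^v1_G)^\vartheta\big\|_{L^{2,1}(v)}.$$
The last norm is at most $Cv(G)^{1/2}\int_0^1\tau^{-1/(2\vartheta)}d\tau\lesssim v(G)^{1/2}$. Thus
$$\lambda v(G)^{1/p}\lesssim\|\Omega\|_q\|\mathbf M\|_{L^{p,\infty}(v)}.$$
Taking the supremum over $G$ and using \eqref{weakM} proves the theorem.\qed

\medskip

Finally, the example of Section \ref{nec} with $J=\{1,j\}$ and no weights shows that the weak type estimate forces $1-1/p_j\ge1/q$. So it fails for $p_j<q'$, as stated in the introduction.

\end{document}
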